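\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[round]{natbib}

\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cA{\mathcal{A}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cU{\mathcal{U}}
\def\ve{\varepsilon}
\def\vp{\varphi}
\def\dl{\frac{d\lambda}{\lambda}}
\def\av#1{\langle #1\rangle}
\def\dist{\mathop{\mathrm{dist}}\nolimits}
\def\osc{\mathop{\mathrm{osc}}\nolimits}
\def\Re{\mathop{\mathrm{Re}}}
\def\Im{\mathop{\mathrm{Im}}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{hypo}{Hypothesis}

\begin{document}

\title{Well-posedness of Calibrated Stochastic Local Volatility Models with Unbounded Variance}
\author{Claude}
\date{Autonomous unpublished manuscript}
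\maketitle

\begin{abstract}
A Stochastic Local Volatility (SLV) model is calibrated to European options through a non-linear SDE, whose diffusion coefficient involves the conditional expectation of the variance given the spot. The known uniqueness results for this initial value problem confine the variance to a restricted range, which excludes the lognormal models used in practice. We treat variance processes that may be unbounded, arbitrarily close to zero, non-Markovian and correlated with the spot. They include the SABR, Bergomi and rough Bergomi factors, with any volatility of volatility. First, for any initial law, solutions exist and every solution has a positive and locally H\"older leverage function. Second, for initial densities with heavy tails, the solution is unique in law on any time horizon. The proofs rest on a scalar equation satisfied by the Stieltjes transform of the conditional law of the variance. Uniqueness from a deterministic initial value is left open.

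\noindent{\bf Keywords:} Stochastic local volatility model, Calibration, McKean--Vlasov equation, Rough volatility, Fokker--Planck equation, Stieltjes transform.\\
\textbf{AMS classification (2020): 60H10, 91G20, 35K59, 35B65}
\end{abstract}

\section{Introduction}

An equity model should reproduce the prices of European options and have realistic volatility dynamics. The local volatility $\sigma$ of \citet{Dupire} meets the first requirement. Stochastic Local Volatility (SLV) models aim at both: they take a variance process $V$ and multiply it by a function of time and spot, called the leverage function. By the theorem of \citet{Gyongy}, the marginal laws of the local volatility model are preserved if
\begin{equation}\label{slv}
dS_t=\sigma(t,S_t)\sqrt{\frac{V_t}{\E[V_t|S_t]}}\,S_t\,dW_t .
\end{equation}
This equation is routinely simulated by the particle method of \citet{GHL}. Its analogue in credit risk, where the conditioning variable takes finitely many values, was shown to be well posed by \citet{ALL}, who pointed to \eqref{slv} as an open problem. Uniqueness has a direct financial meaning here. Without it, the smile and the variance process would not determine the prices of exotic options.

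Several cases have been solved. \citet{AT} obtained short time existence under a smallness condition. \citet{JZ} proved existence when $V$ takes finitely many values satisfying an algebraic condition, and \citet{Mus24} obtained uniqueness for finitely many values in a small range. Stationary solutions are studied by \citet{LSZ}, and modified or discretized equations by \citet{Djete}, \citet{BBBS} and \citet{FJWZ}. The closest work is that of \citet{Mus26}. He constructs a strong solution when $V$ is a diffusion independent of $W$ with values in a compact subset of $(0,\infty)$, and the initial law has a positive density. He proves uniqueness when $\sup V/\inf V\le e^\pi$, and leaves larger ratios open. None of these results applies to a lognormal variance, such as the Bergomi model calibrated numerically by \citet{BBHS}.

The main goal of this paper is to prove uniqueness with no bound on $V$, from above or from below. We only ask that $V$, $1/V$ and a H\"older norm of $V$ have finite moments. Any correlation of modulus less than one is allowed, and nothing is assumed to be small. On the other hand, we need a smoother $\sigma$ than \citet{Mus26}, our solutions are weak, and our initial densities must have heavy tails.

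The main step is a regularity result, which holds for every initial law: the leverage function of any solution is locally bounded and H\"older continuous. Let us explain the idea. At small scales, $V$ is almost constant in time, while $\sigma$ and the density of the spot are almost constant. Up to a constant factor, the conditional law $\mu$ of the variance then solves
\[
\partial_t\mu=\partial_x^2\Big(\frac{v\mu}{m}\Big),\qquad m=\int v\,\mu(dv).
\]
Since $v^2/(v-\theta)=v+\theta v/(v-\theta)$, we get for each complex $\theta$ a scalar equation:
\begin{equation}\label{idea}
N(\theta)=\int\frac{v}{v-\theta}\,\mu(dv)\qquad\text{satisfies}\qquad\partial_tN=\theta\,\partial_x^2\Big(\frac Nm\Big).
\end{equation}
As $\theta$ approaches $(0,\infty)$, the real and imaginary parts of $N$ solve the same Fokker--Planck equation. The argument of $N$ therefore obeys a maximum principle, and its oscillation decays. This argument controls both $\log m$ and the tails of $\mu$.

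The algebra behind \eqref{idea} is classical in another context. For finitely many values of $v$, the zeros of $N$ are the Riemann invariants known from chromatography \citep{RAA}. Similar roots were used by \citet{Bothe} for the ternary Maxwell--Stefan system. The description of $N$ by its argument is the exponential representation of \citet{AD}, and the regularity of ratios of solutions to a Fokker--Planck equation is studied by \citet{Esc}. Our difficulty is that no ellipticity bound is available beforehand, so that the dependence of all constants on the ellipticity has to be tracked.

Section~\ref{sec_main} states the results. Section~\ref{sec_reg} deals with regularity, Section~\ref{sec_uniq} with uniqueness and Section~\ref{sec_ex} with existence. Three analytic lemmas are proved in the appendices.

\section{Setting and main results}\label{sec_main}

\subsection{Assumptions and notations}

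We fix $T>0$, $\kappa\in\{0,1\}$ and $\rho\in\R^d$ with $|\rho|<1$. Given a $(d+1)$-dimensional $(\cF_t)$-Brownian motion $(B,W^0)$, we set $W=\rho\cdot B+\sqrt{1-|\rho|^2}\,W^0$. The variance $V$ is a given positive non-anticipative functional of $B$. We study
\begin{equation}\label{main}
\begin{cases}
dX_t=-\frac\kappa2\,\ell(t,X_t)V_t\,dt+\sqrt{\ell(t,X_t)V_t}\,dW_t,\\
\ell(t,X_t)\,\E[V_t|X_t]=\sigma^2(t,X_t),\qquad dt\otimes\P\text{-a.e.}
\end{cases}
\end{equation}
For $\kappa=1$, this is \eqref{slv} written for $X=\log S$. For $\kappa=0$, it is the normal model. A solution consists of a filtered space with such a Brownian motion, a continuous adapted process $X$ and a Borel function $\ell>0$ satisfying \eqref{main}. We call $\ell$ the leverage function. No bound or regularity is required of it.

H\"older continuity in $(t,x)$ refers to the distance $|t-t'|^{1/2}+|x-x'|$.

\begin{hypo}\label{h1}
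\begin{enumerate}
\item For some $H\in(0,1]$, the following variable has finite moments of all orders:
\[
\Xi=\sup_{t\le T}\,(V_t+V_t^{-1})+\sup_{s<t\le T}\frac{|V_t-V_s|}{|t-s|^H}.
\]
\item We have $\inf\sigma>0$, and $\sigma$, $\partial_x\sigma$, $\partial_x^2\sigma$ are bounded and uniformly $\beta$-H\"older for some $\beta\in(0,1)$.
\end{enumerate}
\end{hypo}

By Fernique's theorem, the first condition holds when $\log V$ is a Gaussian process with H\"older paths. This covers the lognormal SABR and multi-factor Bergomi factors, and the rough Bergomi factor of \citet{BFG}. It holds for a Heston variance shifted by a positive constant, but not for the Heston variance itself.

The next assumption is only needed for uniqueness.

\begin{hypo}\label{h2}
The law of $X_0$ has a density $p_0$ such that $\log(p_0/\varpi)$ is bounded and uniformly $\beta$-H\"older, where
\[
\varpi(x)=(1+x^2)^{-\nu/2}(1+e^{\kappa x})^{-1/2}\qquad\text{for some }\nu>1.
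\]
\end{hypo}

Such laws can be arbitrarily concentrated around a given point. For $\kappa=0$, they include all Student laws.

By It\^o's formula, the marginal laws of any solution solve $\partial_tp=\frac12(\partial_x^2+\kappa\partial_x)(\sigma^2p)$. By duality with the backward equation, they are those of the local volatility model. They have a density $p$, which is positive and locally $\beta$-H\"older on $(0,T]\times\R$ \citep{Friedman}. Under Hypothesis~\ref{h2}, the function $\log(p/\varpi)$ is bounded and uniformly $\beta$-H\"older on $[0,T]\times\R$, because $p/\varpi$ solves a uniformly parabolic equation with bounded H\"older coefficients.

\subsection{Main results}

\begin{thm}\label{thm_reg}
Let Hypothesis~\ref{h1} hold. For every initial law, \eqref{main} has a solution. For every solution, the functions $\ell$ and $(t,x)\mapsto\E[V_t^k|X_t=x]$, $k\in\Z$, have versions which are positive and locally H\"older on $(0,T]\times\R$.
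\end{thm}

Our main result is the following one.

\begin{thm}\label{thm_uniq}
Let Hypotheses~\ref{h1} and~\ref{h2} hold. Then \eqref{main} has a solution on $[0,T]$. Any two solutions have the same leverage function almost everywhere, and the same law of $(X,B,W^0)$. Moreover, $\log\ell$ is bounded and uniformly H\"older on $[0,T]\times\R$.
\end{thm}

The two theorems are proved in four steps.
\begin{itemize}
\item A maximum principle for the argument of $N$ shows that extreme values of $V$ hardly concentrate at small scales (Section~\ref{sec_mom}).
\item The oscillation of this argument then decays, which leads to H\"older continuity (Sections~\ref{sec_osc} and~\ref{sec_hold}).
\item Under Hypothesis~\ref{h2}, these estimates are uniform in space, and two solutions can be compared conditionally on $B$ (Section~\ref{sec_uniq}).
\item The same estimates give the compactness needed for existence (Section~\ref{sec_ex}).
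\end{itemize}

\begin{remark}\label{rem_tails}
The last assertion of Theorem~\ref{thm_uniq} requires some condition on the tails. Let $\kappa=1$ and $X_0=0$. The Cauchy--Schwarz inequality gives $\E[e^{\av{X}_T/16}]^2\le\E[e^{-X_T/2}]<\infty$. Hence $\inf\ell=0$ when $\int_0^TV_tdt$ has no exponential moment, as in lognormal models. Note also that for $\kappa=1$, Hypothesis~\ref{h2} gives $\E[S_0]=\infty$, so that the smile has to be read on put prices. For $\kappa=0$ and $\nu>2$, $X$ is a true martingale.
\end{remark}

\section{Regularity of the leverage function}\label{sec_reg}

We consider a solution of \eqref{main} under Hypothesis~\ref{h1}. For $z=(t,x)$, let $\mu_z$ be the law of $V_t$ given $X_t=x$. We write $\av f=\int fd\mu_z$ and $m=\av v$, so that $\ell=\sigma^2/m$ and $1/m\le\av{1/v}$. For $v>0$, we set $\hat v=\max(v,1/v)$. A prime on a function of $(t,x)$ denotes $\partial_x$.

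The cylinder with vertex $z$ and radius $r$ is $Q_r=Q_r(z)=(t-r^2,t)\times(x-r,x+r)$. Norms $\|\cdot\|_k=\|\cdot\|_{k,Q}$ are taken for the \emph{normalized} Lebesgue measure on $Q$, and $\osc_Qf=\fint_Q|f-\fint_Qf|$. We also set
\[
M_k(r)=\Big(\fint_{Q_r}\av{\hat v^k}\Big)^{1/k},\qquad g_0(r)=\frac1r,\quad g_1=\log g_0,\quad g_2=\log g_1 .
\]
Throughout this section $r\le\bar r$ is small, and all estimates are uniform for vertices in a compact subset of $(0,T]\times\R$. Exponents denoted by $C$, as in $K^C$, are absolute constants.

\subsection{The equation of the Stieltjes transform}

Since $p$ is locally bounded from below, we have for every $k$
\begin{equation}\label{crude}
\fint_{Q_r}\E[\Xi^k|X_s=y]\,ds\,dy\le\frac{C_k}{r}.
\end{equation}
By Jensen's inequality, the left-hand side and $M_k(r)$ are thus $O(r^{-\ve})$ for all $k$ and $\ve>0$.

Let $\gamma=\min(\beta,H)/2$, and let $\varsigma$ be the value of $\sigma^2/2$ at the vertex. For $f:(0,\infty)\to\mathbb C$, we denote by $|f|_*$ the sum of its supremum norm and its $\frac12$-H\"older seminorm.

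\begin{lemma}\label{lem_struct}
On each cylinder $Q_r$ we have, in the sense of distributions,
\[
\partial_t\big(\av f+e_1(f)\big)=\big(\varsigma\av{vf}/m+e_2(f)\big)''.
\]
Here $e_i(f)$ is linear in $f$, and $|e_i(f)|\le|f|_*\,\bar e$ for a function $\bar e$ with $\|\bar e\|_{8,Q_r}\le Cr^\gamma$.
\end{lemma}

\begin{proof}
Let $t_0=t-r^2$ and
\[
u(s,y)=p\,\E[f(V_{t_0})|X_s=y],\qquad w(s,y)=\frac{\sigma^2p}{2m}\,\E[V_sf(V_{t_0})|X_s=y].
\]
As $f(V_{t_0})$ is $\cF_{t_0}$-measurable, It\^o's formula gives $\partial_su=(w+\kappa\int_x^yw)''$. We take
\[
e_1=\frac u{p(z)}-\av f,\qquad e_2=\frac{w+\kappa\int_x^yw}{p(z)}-\frac{\varsigma\av{vf}}m .
\]
On $Q_r$, the functions $p/p(z)$ and $\sigma$ vary by $O(r^\beta)$, and $|w|\le C|f|_*p(z)$. Besides, $|f(V_s)-f(V_{t_0})|\le|f|_*\Xi r^H$ and $1/m\le\E[\Xi|X_s=y]$. Hence $|e_i|\le C|f|_*r^{2\gamma}\E[\Xi^3|X_s=y]$, and we conclude by \eqref{crude}.
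\end{proof}

The rest of this section uses only \eqref{crude} and Lemma~\ref{lem_struct}. For $\theta=\lambda e^{i\vp}$ with $\lambda>0$ and $0<\vp\le1/4$, we set $N=\av{v/(v-\theta)}$. We have $|N|\le1/\sin\vp$, and the computation leading to \eqref{idea} gives
\begin{equation}\label{eqN}
\partial_t(N+e_1)=(\varsigma\theta N/m+e_2)'',\qquad\|e_i\|_{8,Q_r}\le C\hat\lambda\vp^{-2}r^\gamma .
\end{equation}
The phase $\xi=\arg N$ belongs to $(0,\pi-\vp)$. It tends to $0$ as $\lambda\to0$ and to $\pi-\vp$ as $\lambda\to\infty$. We thus set $\tilde\xi=\xi$ for $\lambda\le1$ and $\tilde\xi=\pi-\vp-\xi$ for $\lambda>1$. Let $I_L=[L/2,4L]$. The following properties hold for each fixed $z$, and are proved in Appendix~\ref{app_st}.

\begin{lemma}\label{lem_st}
\begin{enumerate}
\item[(i)] We have $|\lambda\partial_\lambda\log N|\le1/\sin\vp$ and, for $L>0$,
\[
\int_{I_L}|N|^2\dl\le\frac C\vp,\qquad\int_{I_L}\frac1{|N|}\dl\le C|\log\vp|\,(1+L\av{1/v}).
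\]
\item[(ii)] For $K\ge1$,
\[
(\pi-\vp)\log m=\int_1^\infty\tilde\xi\,\dl-\int_0^1\tilde\xi\,\dl,\qquad\int_{\hat\lambda>K}\tilde\xi\,\dl\le\frac{C|\log\vp|}{K}\av{\hat v^3}.
\]
\item[(iii)] For $\hat L\ge8$,
\[
\int_{I_L}|N|\tilde\xi\,\dl\le C\vp+C|\log\vp|\,\mu(\hat v>\hat L/8),\qquad\mu([L,2L])\le C\Big(\vp+\int_{I_L}\tilde\xi\,\dl\Big)^{1/3}.
\]
\end{enumerate}
\end{lemma}

\subsection{Two results on scalar Fokker--Planck equations}

Let $a>0$ be such that $a,1/a\in L^8(Q_1)$, the vertex being the origin. A bounded real or complex function $U$ is called an \emph{$e$-solution} for $a$ if there are $e_1,e_2\in L^4(Q_1)$ with
\[
\partial_t(U+e_1)=(aU+e_2)'',\qquad\|\sqrt a\,e_1\|_2+\|e_2/\sqrt a\|_2\le e .
\]
The definition extends to other cylinders by scaling. Our first lemma says that a small negative part disappears in the interior. Its constants are polynomial and involve only integral norms of $a$.

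\begin{lemma}\label{lem_pos}
For $K\ge2$, there are $b\in[K^{-C},1/2]$ and a rectangle $\Sigma_K=(-2\tau,-\tau)\times(-b,b)\subset Q_1$, with $\tau\ge K^{-C}$, such that the following holds. If $\|a^{\pm1}\|_8\le K$ and $U$ is a real $e$-solution, then
\[
\int_{\Sigma_K}U>K^C\big(e+\|(1+a)U_-\|_{1,Q_1}\big)\quad\Longrightarrow\quad\|\sqrt a\,U_-\|_{2,Q_b}\le K^Ce .
\]
\end{lemma}

The second lemma contracts the range of the phase when $a$ is bounded. We write $[f]_r=\|f\|_{2,Q_r}$. Sectors of $\mathbb C$ are closed, with apex at $0$.

\begin{lemma}\label{lem_contr}
Let $\Lambda$ be large, $\Lambda^{-1}\le a\le\Lambda$, $A=\Lambda^4$ and $D=\exp(\Lambda^C)$ with $C$ large enough. Let $N\neq0$ be a complex $e[N]_1$-solution and $S$ a sector of aperture $\omega\in(0,1]$. We assume that
\[
[N]_1\le \exp(A/20)[N]_{2/A},\qquad[\dist(N,S)]_1\le\frac\omega D[N]_1,\qquad e\le\frac\omega D .
\]
Then there are $r\in[1/D,1/2]$ and a sector $S'$ of aperture $(1-1/D)\omega$ such that
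\[
[N]_r\le \exp(A/40)[N]_{r/A},\qquad[\dist(N,S')]_r\le De\,[N]_r .
\]
\end{lemma}

The proofs are given in Appendices~\ref{app_pos} and~\ref{app_contr}. In both lemmas, the error in the conclusion depends on $e$ only. This is what allows us to iterate them.

\subsection{Bounds on the conditional moments}\label{sec_mom}

Here $L$ runs over $2^\Z$. The next lemma propagates the smallness of $\tilde\xi$ to small scales.

\begin{lemma}\label{lem_tail}
There is an absolute constant $C_0$ with the following property. Let $\hat L$ be large, $\vp\le\hat L^{-C_0}$, $r_0=\vp^{3/\gamma}$ and $r\le\vp r_0$. Assume that $M_8(s)\le\hat L^2$ for $s\in[r,r_0]$, and set $q=\fint_{Q_{r_0}}\mu(\hat v>\hat L/8)$. Then there is a function $\omega:I_L\to[0,\pi]$ such that
\[
\int_{I_L}\omega\,\dl\le\hat L^{C_0}\big(|\log\vp|\,q^{1/4}+\vp^{1/8}g_1(r)\big),\qquad\fint_{Q_r}\int_{I_L}(\tilde\xi-\omega)_+\dl\le\hat L^{C_0}\vp^{1/8}.
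\]
\end{lemma}

\begin{proof}
In this proof, $\int$ without a domain is the integral over $I_L$ for $d\lambda/\lambda$. Let $a=\varsigma\lambda/m$ and $K=\hat L^4$. Take $b$ from Lemma~\ref{lem_pos}, and consider the cylinders $Q^j$ of radius $b^jr_0\ge r$. On each of them $\|a^{\pm1}\|_8\le K$. We put the term $(e^{i\vp}-1)aN$ of \eqref{eqN} in the error. Then $N$ is an $\epsilon_j(\lambda)$-solution for $a$ on $Q^j$, with $\epsilon_j=\vp\|\sqrt aN\|_{2,Q^j}+K^C\vp$. Setting $n_j(\lambda)=\|1/N\|_{1,Q^j}$, we get from Lemma~\ref{lem_st}(i)
\begin{equation}\label{en}
\int\epsilon_j\le K^C\vp^{1/2},\qquad\int n_j\le K^C|\log\vp| .
\end{equation}
Starting from $\omega_0=0$, we define for each $\lambda$
\[
d_j=\|(1+a)|N|(\tilde\xi-\omega_j)_+\|_{1,Q^j},\qquad\delta_j=\vp^{1/8}+K^{C}n_j(d_j+\epsilon_j).
\]
We set $\omega_{j+1}=\omega_j+\delta_j$ if this number is at most $1$, and $\omega_{j+1}=\pi$ otherwise.

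In the second case $d_{j+1}=0$. In the first one, $U=|N|\sin(\omega_{j+1}-\tilde\xi)$ is a linear combination of $\Re N$ and $\Im N$, and is an $\epsilon_j$-solution. It satisfies
\[
U\ge|N|\big(\sin\delta_j-(\tilde\xi-\omega_j)_+\big).
\]
After scaling $Q^j$ to $Q_1$, the Cauchy--Schwarz inequality gives $\int_{\Sigma_K}|N|\ge K^{-C}/n_j$. Lemma~\ref{lem_pos} thus applies if the exponent in $\delta_j$ is large enough. Since $\vp^{1/8}\le\omega_{j+1}\le1$ and $\tilde\xi<\pi$, we have $|N|(\tilde\xi-\omega_{j+1})_+\le C\vp^{-1/8}U_-$. Hence $d_{j+1}\le K^C\vp^{-1/8}\epsilon_j$. Together with Lemma~\ref{lem_st}(iii), this gives
\[
\int d_0\le K^C(\vp+|\log\vp|\,q^{1/2}),\qquad\int d_j\le K^C\vp^{3/8}\quad(j\ge1).
\]

We now use $\min(x,1)\le\sqrt x$, the Cauchy--Schwarz inequality and \eqref{en}. We find $\int\min(\delta_j,1)\le K^C\vp^{1/8}$ for $j\ge1$, with the additional term $K^C|\log\vp|q^{1/4}$ for $j=0$. Let $J$ be the last index with $b^Jr_0\ge r$, so that $1\le J\le Cg_1(r)$, and take $\omega=\omega_J$. The first bound follows from $\omega_J\le\pi\sum_{j<J}\min(\delta_j,1)$. For the second one, we have in the same way
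\[
\fint_{Q_r}\int(\tilde\xi-\omega_J)_+\le Cb^{-3}\Big(\int n_J\Big)^{1/2}\Big(\int d_J\Big)^{1/2}\le K^C\vp^{1/8}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop_mom}
Let $k\ge1$ and $\ve>0$. As $r\to0$:
\begin{enumerate}
\item[(a)] $M_k(r)=O(g_2(r)^\ve)$;
\item[(b)] the proportion of $Q_r$ on which $\hat m>g_2(r)^\ve$ is $O(g_1(r)^{-k})$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Consider the statement that $M_k=O(g_i^\ve)$ for all $k$ and $\ve$. It holds for $i=0$. We assume it for some $i\in\{0,1\}$ and prove it for $i+1$. If it fails for some $k\ge8$ and $\ve$, then for any large $K_*$ there is a largest $r\le\bar r$ such that
\[
M_k(r)=K_*\,g_{i+1}(r)^\ve=:K^2 .
\]
In particular, $M_8\le K^2$ on $[r,\bar r]$. The constants below do not depend on $K_*$.

For $\hat L\ge K$, we take $\vp=(\hat Lg_1(r))^{-n}$ with $n=8(C_0+6k)$, and $r_0=\vp^{3/\gamma}$. Since $g_{i+1}(r)\le\hat L^{2/\ve}$, both $g_i(\vp r_0)$ and $|\log\vp|$ are bounded by a fixed power of $\hat L$. By our assumption, $M_j(s)\le C_j\hat L^{1/2}$ for every $j$ and $s\ge\vp r_0$. Markov's inequality gives
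\[
\fint_{Q_s}\mu(\hat v>\hat L/8)\le C_j\hat L^{-j/2},\qquad s\ge\vp r_0 .
\]
We claim that $\fint_{Q_r}\mu([L,2L])\le C\hat L^{-2k}$. This is clear if $r\ge\vp r_0$. Otherwise, Lemma~\ref{lem_tail} gives $\fint_{Q_r}\int_{I_L}\tilde\xi\,d\lambda/\lambda\le C\hat L^{-6k}$, and the claim follows from Lemma~\ref{lem_st}(iii). Summing over $L$, we get $K^{2k}=M_k(r)^k\le(2K)^k+C$. This is impossible for large $K_*$.

(b) Let $K=g_2(r)^{\ve/3}$ and $\vp=g_1(r)^{-n}$ with $n$ large. By (a), for small $r$, Lemma~\ref{lem_tail} applies to every $L$ with $K\le\hat L\le\vp^{-1/(16C_0)}$, and $q\le C_j\hat L^{-j/2}$ for every $j$. Since $|\log\vp|=nK^{3/\ve}$, the sum over these $L$ of the integrals of $\omega$ is at most $1$. The sum of the remainders is $O(\vp^{1/16})$. For larger $\hat\lambda$ we use the second part of Lemma~\ref{lem_st}(ii), and for $\hat\lambda\le2K$ the bound $\tilde\xi\le\pi-\vp$. The first part of Lemma~\ref{lem_st}(ii) then gives
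\[
|\log m|\le2\log(2K)+1+R\quad\text{on }Q_r,\qquad\text{with }R\ge0,\quad\fint_{Q_r}R\le\vp^{1/(32C_0)} .
\]
We conclude by Markov's inequality, as $n$ is arbitrary.
\end{proof}

\subsection{Decay of the oscillation}\label{sec_osc}

Lemma~\ref{lem_contr} needs the phase to lie in a narrow sector. This is the case when $\lambda$ is very small. We reach the other values by increasing $\lambda$ in small steps, and shrinking the cylinder at each step.

\begin{prop}\label{prop_osc}
For small $r$, we have $\osc_{Q_r}\log m\le g_1(r)^{-1/50}$.
\end{prop}

\begin{proof}
Let $\vp=g_1(r)^{-1/2}$ and $\Lambda=g_2(r)^\ve$. We fix $\ve$ so small that the constant of Lemma~\ref{lem_contr} satisfies $D\le\exp\sqrt{g_2(r)}=\vp^{-o(1)}$. For $\vp^3\le\lambda\le1/\vp$ and $r/D\le s\le\sqrt r$, we set
\[
Q_s^\lambda=(t-s^2/\lambda,t)\times(x-s,x+s),
\]
and $[\cdot]_s$ now denotes the normalized $L^2$ norm on $Q_s^\lambda$. This set lies in a cylinder with the same vertex, whose volume is at most $\vp^{-2}$ times larger and whose radius is in $[r^2,r^{1/3}]$.

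{\bf Step 1: the equation.} We map $Q_s^\lambda$ onto $Q_1$, and let $a$ be the projection of $\varsigma/m$ on $[\Lambda^{-1},\Lambda]$. Then \eqref{eqN} becomes
\[
\partial_t(N+e_1)=\big(aN+(e^{i\vp}-1)aN+e^{i\vp}(\varsigma/m-a)N+e_2/\lambda\big)''.
\]
By Proposition~\ref{prop_mom}, the $L^2$ norm of $(\varsigma/m-a)N$ is smaller than any power of $\vp$. So are those of $e_1$ and $e_2/\lambda$. On the other hand, $|N|\ge\Im N\ge\sin\vp/(4\hat\lambda\av{\hat v})$, whence $[N]_s\ge\vp^6$. Thus $N$ is a $D\vp[N]_s$-solution for $a$.

We say that $(\lambda,s)$ is \emph{$\omega$-good} if, for some sector $S$ of aperture $\omega$,
\[
[N]_s\le \exp(A/40)[N]_{s/A},\qquad[\dist(N,S)]_s\le D^2\vp\,[N]_s .
\]
Let $\omega_*=D^4\vp$. If $(\lambda,s)$ is $\omega$-good with $\omega_*\le\omega\le1$, Lemma~\ref{lem_contr} gives $s'\in[s/D,s/2]$ such that $(\lambda,s')$ is $\max(\omega_*,(1-1/D)\omega)$-good.

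{\bf Step 2: moving $\lambda$.} We have $|N-1|\le\lambda\av{1/v}/\sin\vp$. By Proposition~\ref{prop_mom}(a), the pair $(\vp^3,\sqrt r)$ is therefore $\omega_*$-good.

Suppose that $(\lambda,s)$ is $\omega_*$-good, and let $\lambda\le\lambda'\le\lambda e^{\vp/10}$. By Lemma~\ref{lem_st}(i), replacing $\lambda$ with $\lambda'$ changes $\log N$ by at most $1/8$ at every point. Moreover, $Q_s^{\lambda'}\subset Q_s^\lambda$ and $Q^\lambda_{s/A}\subset Q^{\lambda'}_{2s/A}$. Hence, at $\lambda'$,
\[
[N]_s\le C\exp(A/40)[N]_{2s/A},\qquad[\dist(N,\tilde S)]_s\le D^3\vp[N]_s,
\]
for a sector $\tilde S$ of aperture $1$. Lemma~\ref{lem_contr} applies. After $O(D|\log\vp|)$ iterations, we get an $\omega_*$-good pair $(\lambda',s')$ with $\log(s/s')\le\vp^{-o(1)}$.

Any $\lambda\le1/\vp$ is reached in $O(|\log\vp|/\vp)$ such moves. In total, $\log(1/s)$ increases by at most $\vp^{-1-o(1)}$, which is negligible compared with $g_1(r)=\vp^{-2}$. We thus stay in the allowed range of $s$, and every $\lambda$ has an $\omega_*$-good radius $s\ge r^{2/3}$.

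{\bf Step 3: conclusion.} Let $\hat\lambda\le\vp^{-1/20}$. Iterating further, we find an $\omega_*$-good radius $s\in[r\hat\lambda^{1/2},Dr\hat\lambda^{1/2}]$. Then $Q_r\subset Q_s^\lambda\subset Q_R$ with $R=D\vp^{-1/20}r$, so that
\[
\|\dist(N,S)\|_{2,Q_r}\le\vp^{1-3/40-o(1)}\|N\|_{2,Q_R}.
\]
The angle between $N$ and $S$ is at most $C(\dist(N,S)/|N|)^{1/2}$. Therefore,
\[
\osc_{Q_r}\xi\le\omega_*+C\big(\vp^{1-3/40-o(1)}\|N\|_{2,Q_R}\|1/N\|_{1,Q_r}\big)^{1/2}.
\]
By Lemma~\ref{lem_st}(i), the integral of this bound over $\{\hat\lambda\le\vp^{-1/20}\}$ for $d\lambda/\lambda$ is at most $\vp^{3/16-o(1)}$. Lemma~\ref{lem_st}(ii) then yields $\osc_{Q_r}\log m\le\vp^{1/20-o(1)}\le\vp^{1/25}$.
\end{proof}

\begin{remark}\label{rem_scales}
At a given radius $r$, the proofs of Propositions~\ref{prop_mom} and~\ref{prop_osc} use Lemma~\ref{lem_struct} only on cylinders of radius at least $r^2$.
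\end{remark}

\subsection{H\"older continuity}\label{sec_hold}

The oscillation is now much smaller than any negative power of the conditional moments, and we can linearize the equation.

\begin{lemma}\label{lem_lin}
Let $K\ge2$, and let $\cA$ be an operator on a Hilbert space with $\|\cA\|\le K$ and $\|(s+\cA)^{-1}\|\le K/(1+|s|)$ for $\Re s\ge0$. If $\partial_t(u+e_1)=(\cA u+e_2)''$ on $Q_1$, then for $\varrho\le1/2$
\[
\osc_{Q_\varrho}u\le K^C\big(\varrho\|u\|_2+\varrho^{-3/2}(\|e_1\|_2+\|e_2\|_2)\big).
\]
\end{lemma}

\begin{proof}
Consider $\partial_tw-\cA w''=f$ on $(-1,0)\times\R$ with zero initial value. We take the Fourier transform in $x$ and the Laplace transform on $\Re s=1$. Plancherel's theorem bounds $\|w\|_{L^2}$ when $f=\partial_tf_1+f_2''$, and $\|w'\|_{L^2}$ when $f=f_1+f_2'$, by $K^C(\|f_1\|_{L^2}+\|f_2\|_{L^2})$.

By the first bound, we can subtract from $u$ a particular solution, which accounts for the last term of the claim. The difference $w$ solves $\partial_tw=\cA w''$ in $Q_1$. We apply the second bound successively to $w,w',\dots$ multiplied by cutoff functions, and obtain the time derivatives from the equation. By Sobolev's embedding, $w$ is Lipschitz on $Q_{1/2}$ with constant $K^C\|w\|_2$.
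\end{proof}

\begin{prop}\label{prop_hold}
Let $\cU_z(v)=\mu_z((v,\infty))$. The map $z\mapsto\cU_z\in L^2(0,\infty)$ and the functions $\av{v^k}$, $k\in\Z$, have locally H\"older versions.
\end{prop}

\begin{proof}
For large $K$, let $v_K$ be the projection of $v$ on $[1/K,K]$. Let $\mu^K$ be the image of $\mu$ by this projection, and $m^K$ its mean. We view $\mu^K$ as an element of the dual $\cH$ of $H^1([1/K,K])$. With $\vartheta=\av{|v-v_K|}\le K^{-k}\av{\hat v^{k+1}}$, we have
\begin{equation}\label{norms}
\|\mu_z^K-\mu_{z'}^K\|_\cH\le\|\cU_z-\cU_{z'}\|_{L^2}\le K^C\|\mu_z^K-\mu_{z'}^K\|_\cH+\vartheta_z^{1/2}+\vartheta_{z'}^{1/2}.
\end{equation}
We apply Lemma~\ref{lem_struct} to the functions $f(v_K)$. Replacing $v$ with $v_K$ in the flux costs $O(\vartheta/m)$. By Proposition~\ref{prop_mom}(a), we get for every $k$
\begin{equation}\label{eqK}
\partial_t(\mu^K+e_1)=(\varsigma v\mu^K/m^K+e_2)'',\qquad\|e_i\|_{2,Q_r}\le Cr^\gamma+C_kK^{-k}g_2(r).
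\end{equation}
The same holds with $m$ in place of $m^K$.

{\bf Step 1: a logarithmic modulus.} Let $K=g_1(r)^\ve$ and $\log m_*=\fint_{Q_r}\log m$, so that $\hat m_*\le K$. We have $|m_*/m-1|\le(1+m_*/m)\min(1,|\log(m/m_*)|)$. Proposition~\ref{prop_osc} thus gives $\|1/m-1/m_*\|_2\le K^Cg_1(r)^{-1/200}$. We apply Lemma~\ref{lem_lin} to $u=\mu^K$, with $\cA u=\varsigma vu/m_*$ and $\varrho=g_1(r)^{-1/500}$. Taking $\ve$ small and then $k$ large, we find $c>0$ such that
\begin{equation}\label{logmod}
\osc_{Q_r}\cU\le g_1(r)^{-c}\quad\text{for all small }r.
\end{equation}

{\bf Step 2: improving the modulus.} Let $\delta(r)$ be the supremum of $\osc_Q\cU$ over all cylinders $Q\subset Q_r(z)$. We claim that for small $\eta$,
\begin{equation}\label{improve}
\delta(2r)\le\eta\ \text{ and }\ r^\gamma\le\eta^2\quad\Longrightarrow\quad\delta(\eta^{1/3}r)\le\eta^{5/4}.
\end{equation}
Let $\varrho=\eta^{1/3}$, $K=\eta^{-\ve}$ and $Q_{\varrho r'}(z')\subset Q_{\varrho r}(z)$. Then $Q=Q_{r'}(z')\subset Q_{2r}(z)$. By \eqref{logmod}, we may assume that $g_2(\varrho r')\le1/\eta$. On $Q$, the errors in \eqref{eqK} are then $O(\eta^2)$, and so is the mean of $\vartheta^{1/2}$ on $Q_{\varrho r'}(z')$.

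Let $\mu_0=\fint_Q\mu^K$, with mean $m_0$, and $u=\mu^K-\mu_0$. The John--Nirenberg inequality gives $\|u\|_{4,Q}\le C\eta$. We have
\[
\frac{\varsigma v\mu^K}{m^K}=\frac{\varsigma v\mu_0}{m_0}+\cA u+O(K^C\|u\|_\cH^2),\qquad\cA u=c_0\Big(vu-u[v]\frac{v\mu_0}{m_0}\Big),\quad c_0=\frac\varsigma{m_0},
\]
where $u[f]$ is the duality pairing. The operator $\cA$ acts on $\cH_0=\{u:u[1]=0\}$. We project the errors on $\cH_0$, which leaves the other terms of the equation unchanged. For $\Re s\ge0$ and $g\in\cH_0$, the unique solution in $\cH_0$ of $(s+\cA)w=g$ is
\[
w=\frac{g+c_1v\mu_0}{s+c_0v},\qquad c_1=-\frac{g[1/(s+c_0v)]}{\mu_0[v/(s+c_0v)]}.
\]
For fixed $s$, the numbers $v/(s+c_0v)$ lie in a single quadrant. The last denominator therefore has modulus at least $K^{-C}/(1+|s|)$, and Lemma~\ref{lem_lin} applies with a power of $K$. With \eqref{norms}, it bounds the oscillation of $\cU$ on $Q_{\varrho r'}(z')$ by $K^C(\eta^{4/3}+\eta^{3/2})$. This proves \eqref{improve} for small $\ve$.

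{\bf Step 3: iteration.} Let $\eta_0$ be small, $\eta_{j+1}=\eta_j^{5/4}$ and $r_j=c'\eta_j^{2/\gamma}$. By \eqref{logmod}, we can choose $c'\le1$ such that $\delta(2r_0)\le\eta_0$. As $2r_{j+1}\le\eta_j^{1/3}r_j$, we get $\delta(2r_j)\le\eta_j$ for all $j$. Hence $\delta(r)\le Cr^{2\gamma/5}$. Finally, for $k\in\Z$ and any $K\ge2$, truncation gives
\[
\osc_{Q_r}\av{v^k}\le C_k\big(K^{|k|+2}\delta(r)+K^{-1}g_2(r)\big).
\]
We take for $K$ a small power of $1/r$ and conclude by Campanato's criterion.
\end{proof}

Since $1/m\le\av{1/v}$, this proves the regularity part of Theorem~\ref{thm_reg}.

\section{Uniqueness of a solution to \eqref{main}}\label{sec_uniq}

In this section, Hypotheses~\ref{h1} and~\ref{h2} hold. We use that $X_0$ is independent of $B$, and that
\begin{equation}\label{temper}
\varpi(y)\le C(1+|x-y|)^\nu e^{\kappa(x-y)_+/2}\varpi(x),\qquad\int\varpi^2(x)e^{\kappa x}dx<\infty .
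\end{equation}

\subsection{Estimates that are uniform in space}

\begin{lemma}\label{lem_unif}
For any solution and any $k$, we have $\E[\Xi^k;|X_t-x|\le1]\le C_k\varpi(x)$ on $[0,T]\times\R$.
\end{lemma}

\begin{proof}
We may assume $k\ge4(\nu+1)$. For $\delta>0$, let $G<\infty$ be the supremum over $(t,x)$ of the left-hand side divided by $\varpi(x)+\delta$. For $K=1,2,4,\dots$ we set $R=R_0K^4$ and $E_K=\{K\le\Xi<2K,\ |X_t-x|\le1\}$. We split $E_K$ according to the position of $X_0$.

Let $\chi$ be equal to $1$ on $(-\infty,x+1]$ and to $0$ on $[x+R,\infty)$, with $|\chi'|+|\chi''|\le C/R$. On $E_K\cap\{X_0>x+R\}$, we have $\chi(X_t)-\chi(X_0)=1$. On this event, we may insert $\mathbf 1_{\{V_s\le2K\}}$ in It\^o's formula for $\chi(X)$. We also have $\ell^k(s,X_s)\le C\E[\Xi^k|X_s]$. The Burkholder--Davis--Gundy inequality then gives
\begin{align*}
\P(E_K,X_0>x+R)&\le C(K/R)^k\int_0^T\E\big[1+\ell^k(s,X_s);X_s\in[x,x+R]\big]ds\\
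&\le C(K/R)^kR^{\nu+1}G\,(\varpi(x)+\delta).
\end{align*}

If $\kappa=0$, we set $R'=R$ and treat $\{X_0<x-R'\}$ in the same way. If $\kappa=1$, we set $R'=3+6k\log K$. Let $\chi$ vanish on $(-\infty,x-R']$ and solve $\chi''-\chi'=\psi$, where $\psi$ is a fixed smooth probability density shifted to $[x-R',x-R'+1]$. Then $\chi\ge0$, and $\chi\ge ce^{R'}$ on $[x-1,\infty)$. It\^o's formula, Fatou's lemma and the calibration condition give
\[
\P(E_K,X_0<x-R')\le Ce^{-R'}\int_0^T\!\!\int\psi\,\sigma^2p\le Ce^{-R'/3}\varpi(x)\le CK^{-2k}\varpi(x).
\]

Last, by independence, $\P(E_K,\,x-R'\le X_0\le x+R)\le C\P(\Xi\ge K)R^{\nu+1}K^{6k}\varpi(x)$. We multiply these three bounds by $(2K)^k$ and sum over $K$, which yields $G\le C(R_0)+CR_0^{-3k/4}G$. We choose $R_0$ large and let $\delta\to0$.
\end{proof}

Thus \eqref{crude} holds uniformly in the vertex. To reach $t=0$, we set $\mu=\delta_{V_0}$ and $\sigma=\sigma(0,\cdot)$ at negative times; recall that $V_0$ is deterministic. Lemma~\ref{lem_struct} remains true on cylinders crossing $\{t=0\}$. Indeed, in its proof we take $t_0=0$, and for $s<0$ we extend $u$ by $u(0,\cdot)$ and the flux by the constant $\varsigma f(V_0)p(z)$.

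All the estimates of Section~\ref{sec_reg} are therefore uniform. For every solution, $\log\ell$, $\cU$ and the conditional moments are bounded and uniformly H\"older on $[0,T]\times\R$. We denote by $\alpha\in(0,1)$ a H\"older exponent of $\ell$.

\subsection{The conditional density given the factor}

Let $\P^B$ be the conditional probability given $\cG=\sigma(B_s,s\le T)$. We fix $k$ with $2<k<4/(1+|\rho|^2)$. The next proof iterates the one-step Euler approximation of \citet{FP}.

\begin{lemma}\label{lem_dens}
Under $\P^B$, $X_t$ has a density $p^B(t,\cdot)$, and $\|p^B(t,x)\|_{L^k(\P)}\le C\varpi(x)$.
\end{lemma}

\begin{proof}
We first show that, for some $c>0$ and any event $E$ with $\P(E|X_0)\le\eta$,
\begin{equation}\label{base}
\big\|\P^B(E,|X_t-x|\le2)\big\|_{L^k}\le C\eta^c\varpi(x).
\end{equation}
The left-hand side is at most $\int p_0(y)\|P_y\|_{L^k}dy$, where $P_y=\P^B(E,|X_t-x|\le2\,|\,X_0=y)$. We have $\E[P_y^k]\le\eta$. As $\ell$ is bounded, we also have $\E[P_y^k]\le C_j(1+|x-y|)^{-j}$ for every $j$.

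If $\kappa=1$, take two copies $X^1,X^2$ started from $y$ and conditionally independent given $B$. With $b=1/(1+|\rho|^2)$, It\^o's formula shows that $\exp(b(X^1+X^2))$ is a supermartingale. Hence $\E[P_y^k]\le\E[P_y^2]\le Ce^{-2b(x-y)}$. Since $2b/k>1/2$, a weighted geometric mean of these bounds, together with \eqref{temper}, gives \eqref{base}.

For $\delta\le1$, we now set
\[
G(t,\delta,x)=\sup_ye^{-|y-x|}\frac{\P^B(|X_t-y|\le\delta)}{2\delta\varpi(y)},\qquad G(\delta)=\sup_{t,x}\|G(t,\delta,x)\|_{L^k}.
\]
Bounding the supremum in $y$ by a sum over unit intervals, we get $G(\delta)\le C/\delta$ from \eqref{base}.

Let $r$ be small, $\delta=r^{1+\alpha/2}$, $\delta'=r^{1+\alpha/4}$ and $\ve=\alpha/16$. Let $s=(t-r^2)_+$ and $J=\int_s^t\sqrt{V}dW$. The moments of $X_t-X_s-\sqrt{\ell(t,X_t)}J$ are of order $r^{1+\alpha}$. Hence, outside an event $E$ with $\P(E|X_0)\le C_jr^j$ for every $j$, we have
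\[
|X_t-X_s-\sqrt{\ell(t,X_t)}\,J|\le r^{1+\alpha-\ve},\qquad|J|\le r^{1-\ve},\qquad\Xi\le r^{-\ve}.
\]
By \eqref{base}, the event $E$ contributes at most $\delta$ to $G(\delta)$. Outside $E$, the condition $|X_t-y|\le\delta$ implies
\[
|X_s-y|\le\sqrt r,\qquad|X_s+\sqrt{\ell(t,y)}J-y|\le\delta_1:=\delta(1+r^{\alpha/4}).
\]

Given $\cG\vee\cF_s$, the variable $J$ is Gaussian, with $\cG$-measurable mean and variance $(1-|\rho|^2)\int_s^tV$. The conditional probability of the last inequality is thus $\psi(X_s)$, where $\psi$ is unimodal and $\cG$-measurable, with $\int\psi=2\delta_1$. If $s>0$ and $\Xi\le r^{-\ve}$, then $\sup\psi\le C\delta_1r^{-1-\ve}$. Cut $\R$ into intervals $I$ of length $2\delta'$. Unimodality gives
\[
2\delta'\sum_I\sup_I\psi\le\int\psi+4\delta'\sup\psi\le2\delta(1+r^{\alpha/8}).
\]
For the intervals meeting $[y-\sqrt r,y+\sqrt r]$, we have
\[
\P^B(X_s\in I)\le2\delta'(1+C\sqrt r)\,G(s,\delta',x)\,e^{|y-x|}\varpi(y).
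\]
If $s=0$, we use $p_0\le C\varpi$ instead. Altogether,
\[
G(\delta)\le(1+\delta^{c})\max(G(\delta'),C)+\delta .
\]
Since $\delta'$ is a fixed power of $\delta$ with exponent less than one, iterating shows that $G$ is bounded. The result follows by letting $\delta\to0$.
\end{proof}

\subsection{Comparison of two solutions}

We take two solutions and mark the second one with a tilde. Their conditional densities are adapted functionals of $B$, so we can regard them as defined on the same Wiener space. Let $h=\ell-\tilde\ell$, and assume that $h=0$ on $[0,t_0)$, possibly with $t_0=0$. We show that $h=0$ on $[t_0,t_1]$, where $t_1=(t_0+\tau)\wedge T$ and $\tau>0$ does not depend on $t_0$. We set
\[
\mathfrak h^2=\int_{t_0}^{t_1}\!\!\int h^2\varpi^2e^{\kappa x}dx\,dt<\infty .
\]

{\bf Step 1: an energy estimate.} As in \citet{Mus26}, we compare distribution functions. Let $F=\int_{-\infty}^x(p^B-\tilde p^B)$. Conditioning It\^o's formula on $\cG$ gives
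\[
dF=\tfrac12V(\partial_x+\kappa)(\ell F'+h\tilde p^B)\,dt-\sqrt V\big(\sqrt\ell F'+(\sqrt\ell-\sqrt{\tilde\ell})\tilde p^B\big)\,\rho\cdot dB .
\]
We work in $L^2(e^{\kappa x}dx)$, where the adjoint of $\partial_x+\kappa$ is $-\partial_x$. By Lemma~\ref{lem_dens}, the processes $(1+V)F'$ and $(1+V)\tilde p^B$ are square integrable. So is $F$: we use Hardy's inequality if $\kappa=1$, and $\int F^2\le\int|F|\le\E^B|X_t-X_0|+\E^B|\tilde X_t-\tilde X_0|$ if $\kappa=0$. It\^o's formula for the square of the norm \citep{KR} gives
\[
\E\int F_t^2e^{\kappa x}=\E\int_0^t\!\!\int V\Big[-(\ell F'+h\tilde p^B)F'+|\rho|^2\big(\sqrt\ell F'+(\sqrt\ell-\sqrt{\tilde\ell})\tilde p^B\big)^2\Big]e^{\kappa x}.
\]
Since $|\rho|<1$ and $\E[V(\tilde p^B)^2]\le C\varpi^2$, we get $F=0$ on $[0,t_0]$ and
\begin{equation}\label{energy}
\sup_{t\le t_1}\E\int F_t^2e^{\kappa x}+\E\int_{t_0}^{t_1}\!\!\int V(F')^2e^{\kappa x}\le C\mathfrak h^2 .
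\end{equation}

{\bf Step 2: freezing the coefficients.} Let $\cH$ now be the dual of the Hilbert space with norm
\[
\|f\|^2=\int_0^\infty\big(|f|^2+|v\partial_vf|^2\big)\,\hat v^{-4}\frac{dv}v .
\]
For $t\in[t_0,t_1]$, we have $|f(V_t)|\le C\Xi^2\|f\|$ and $|f(V_t)-f(V_{t_0})|\le C\Xi^3\tau^{H/2}\|f\|$. We define the $\cH$-valued functions
\[
\Phi[f]=\E[f(V_{t_0})F],\qquad\Gamma[f]=\E[f(V_{t_0})V_t(\ell F'+h\tilde p^B)],
\]
and $(v\Phi)[f]=\Phi[vf]$. They satisfy $2\partial_t\Phi=\Gamma'+\kappa\Gamma$ and $\Phi(t_0)=0$. Both solutions have the marginal density $p$ and are calibrated, which means that
\begin{equation}\label{constraint}
\Phi[1]=0,\qquad\Gamma[1]=0 .
\end{equation}
By \eqref{energy}, the norms of $\Gamma$ and $v\Phi$ in $L^2(e^{\kappa x}dx\,dt;\cH)$ are at most $C\mathfrak h$ and $C\sqrt\tau\,\mathfrak h$ respectively.

Let $r\le1$ and $\sum_j\chi_j^2=1$, where $\chi_j$ is supported in $[(j-1)r,(j+1)r]$ and $|\chi_j'|\le C/r$. Let $\ell_j$ and $\mu_j$ be the values of $\ell$ and $\tilde\mu$ at $(t_0,jr)$. We have $\E[f(V_t)V_t\tilde p^B]=p\,\tilde\mu[vf]$. Moreover, $z\mapsto v\tilde\mu_z\in\cH$ is uniformly continuous, because $\tilde\cU$ is uniformly H\"older and all conditional moments are bounded. Hence, on the support of $\chi_j$,
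\[
\Gamma=\ell_jv\Phi'+hp\,v\mu_j+R_j,\qquad\|R_j\|_\cH\le\ve(r,\tau)\big(\E[V(F')^2]^{1/2}+|h|\varpi\big),
\]
where $\ve(r,\tau)\to0$ as $(r,\tau)\to0$, uniformly in $j$ and $t_0$. With $\Psi=\chi_j\Phi$ and $g=\chi_jhp$, we obtain
\begin{equation}\label{frozen}
2\partial_t\Psi=\ell_jv\Psi''+(g\,v\mu_j+Y_1)'+Y_0,
\end{equation}
where $Y_1=\chi_jR_j-\ell_j\chi_j'v\Phi$ and $Y_0=(\kappa\chi_j-\chi_j')\Gamma$.

{\bf Step 3: solving for $h$.} We take the Fourier transform in $x$, at a frequency $\zeta\ne0$, and keep the same letters. Let $b=\ell_j\zeta^2/2$. Duhamel's formula for \eqref{frozen} and the constraint $\Psi[1]=0$ give
\[
\int_{t_0}^t\Big(g\,v\mu_j+Y_1+\frac{Y_0}{i\zeta}\Big)(t')\big[e^{-bv(t-t')}\big]dt'=0,\qquad t\in[t_0,t_1].
\]
This Volterra equation determines $g$, because its kernel $\mu_j[ve^{-bvt}]$ is $C^1$ and positive at $t=0$. We extend $Y_0,Y_1$ by zero after $t_1$ and solve it by the Laplace transform:
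\[
g(s)\,\mu_j\Big[\frac v{s+bv}\Big]=-\Big(Y_1+\frac{Y_0}{i\zeta}\Big)(s)\Big[\frac1{s+bv}\Big],\qquad\Re s>0 .
\]
The numbers $v/(s+bv)$ lie in a single quadrant, and $\mu_j[1/v]$ is bounded. Hence $|\mu_j[v/(s+bv)]|\ge c/(|s|+b)$. The test function $(|s|+b)/(s+bv)$ has bounded norm. Since $Y_0[1]=0$ by \eqref{constraint}, we also have
\[
(s+b)\,Y_0\Big[\frac1{s+bv}\Big]=Y_0\Big[\frac{b(1-v)}{s+bv}\Big],\qquad\Big\|\frac{b(1-v)}{s+bv}\Big\|\le C\sqrt{\frac b{|s|}} .
\]
Thus $|g(s)|\le C(\|Y_1(s)\|_\cH+|s|^{-1/2}\|Y_0(s)\|_\cH)$. The Paley--Wiener theorem on $\Re s\ge1/\tau$, and Plancherel's theorem in $\zeta$, give on $[t_0,t_1]\times\R$
\[
\|\chi_jhp\|_{L^2}\le C\big(\|Y_1\|_{L^2}+\sqrt\tau\,\|Y_0\|_{L^2}\big).
\]
We square, multiply by $e^{\kappa jr}$ and sum over $j$. With \eqref{energy}, this yields
\[
\mathfrak h\le C\big(\ve(r,\tau)+\sqrt\tau/r\big)\,\mathfrak h .
\]
Taking $r=\tau^{1/4}$ and $\tau$ small, we get $\mathfrak h=0$. After finitely many steps, $\ell=\tilde\ell$ and $p^B=\tilde p^B$ on $[0,T]$.

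{\bf Step 4: the law of the process.} Let $Z=\prod_{i\le n}\psi_i(X_{s_i})$ with $0\le\psi_i\le1$ and $s_1<\dots<s_n$. For $t\ge s_n$, the measure $\E^B[Z;X_t\in dx]$ is dominated by $p^B$ and solves the same linear equation. If these measures agree for the two solutions at time $s_n$, then Step~1 with $h=0$ shows that they agree at all later times. By induction on $n$, the law of $(X,B)$ is unique. Since $W^0$ can be recovered from $(X,B)$ by \eqref{main}, this proves the uniqueness in Theorem~\ref{thm_uniq}. \qed

\section{Existence of a solution to \eqref{main}}\label{sec_ex}

Only Hypothesis~\ref{h1} is assumed here. On $[j/n,(j+1)/n)$, we define $V^n$ by projecting $V_{j/n}$ on $[1/n,n]$ and rounding it up to a multiple of $1/n$. We also add to $X_0$ an independent Gaussian variable of variance $1/n$, and denote by $p^n$ the corresponding local volatility density, which is bounded.

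{\bf Step 1: a system with finitely many regimes.} Let $v_i$ be the values of $V^n$. On each time step we have to solve
\begin{equation}\label{system}
\partial_tu_i=\tfrac12(w_i''+\kappa w_i'),\qquad w_i=\sigma^2u\,\frac{v_iu_i}{\sum_lv_lu_l},\qquad u=\sum_lu_l,
\end{equation}
with bounded, integrable and nonnegative initial data. On the lattice $\ve\Z$, we replace $w''$ with the second difference and $w'$ with the forward difference. As in the discrete case of \citet{ALL}, the $w_i$ are Lipschitz functions of $(u_l)$ on the positive cone, and the resulting differential equation has a global nonnegative solution. The sum $u$ solves a linear equation, and is bounded uniformly in $\ve$ by the maximum principle. Along a subsequence, $u_i$ and $w_i$ converge weakly to some $\bar u_i$ and $\bar w_i$.

We identify the limit by compensated compactness \citep{Tartar}. Let $\chi$ be a cutoff function. Let $U$ and $Y$ be the Fourier transforms on $\R\times\ve\Z$ of $\chi u_i$ and $\chi w_i$. The equation reads $i\omega U+\zeta_\ve^2Y/2=(1+|\zeta|)E$, where $\zeta_\ve^2\ge c\zeta^2$ and $E$ is bounded in $L^2$. Multiplying it by $\bar Y$ and by $\bar U$, we get
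\[
(|\omega|+\zeta^2)\,|\Re(U\bar Y)|\le C(1+|\zeta|)\,|E|\,(|U|+|Y|).
\]
High frequencies are thus uniformly negligible in Parseval's formula, and $u_iw_i$ converges weakly to $\bar u_i\bar w_i$. The same argument for the pair $(u,\sigma^2u)$ shows that $u$ converges strongly.

Summing over the indices with $\bar u_i>0$, we have by the Cauchy--Schwarz inequality
\[
\sum_i\frac{u_iw_i}{\bar u_i}=\sigma^2u\,\frac{\sum_iv_iu_i^2/\bar u_i}{\sum_iv_iu_i}\ge\sigma^2u\,\frac{\sum_iv_iu_i}{\sum_iv_i\bar u_i}.
\]
Under the Young measure of $(u_i)$, both sides have mean $\sigma^2\bar u$. Equality therefore holds, which forces $u_i=\bar u_i$. The convergence is strong, and the limit solves \eqref{system}.

{\bf Step 2: a solution for $V^n$.} We use the superposition principle \citep{Figalli}: for bounded Borel coefficients, a weakly continuous probability solution of the Fokker--Planck equation is the flow of marginal laws of a solution to the martingale problem.

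Suppose that $(X,B,W)$ has been built up to time $j/n$. We solve \eqref{system} starting from the densities of $X_{j/n}$ on the events $\{V^n_{j/n}=v_i\}$, and set $\ell^n=\sigma^2u/\sum_iv_iu_i$. On the $i$-th event, we continue $X$ by the martingale solution associated with $u_i$, conditioned on its starting point. We define $W$ from the martingale part of $X$. We then set $dB=\rho\,dW+(I-\rho\rho^\top)^{1/2}dB^\perp$, with an independent Brownian motion $B^\perp$. This gives a solution $(X^n,\ell^n)$ of \eqref{main} for $V^n$, with marginal density $p^n$.

{\bf Step 3: the limit.} We have $(V^n)^{\pm1}\le2\Xi$, and $|V_t^n-V_s^n|\le3\Xi r^{2H}$ when $\max(|t-s|,1/n)\le r^2$. The local bounds on $p^n$ for $t>0$ are uniform in $n$. Hence \eqref{crude} holds uniformly in $n$, and so does Lemma~\ref{lem_struct} for $r\ge n^{-1/2}$. By Propositions~\ref{prop_mom} and~\ref{prop_osc} and Remark~\ref{rem_scales}, the sequence $\log\ell^n$ is relatively compact in $L^1_{\rm loc}((0,T)\times\R)$. Let $\log\ell$ be a limit point.

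Since $\ell^n(t,X_t^n)\le C\E[\Xi|X^n_t]$, all moments of $\ell^n(t,X_t^n)V_t^n$ are bounded, and the laws of $(X^n,B,W^0)$ are tight. We pass to a Skorokhod representation along a subsequence. The law of $B$ is fixed and the densities $p^n$ are locally bounded. By Lusin's theorem, $V_t^n\to V_t$ and $\ell^n(t,X_t^n)\to\ell(t,X_t)$ in measure, hence in every $L^k(dt\otimes\P)$. We can then pass to the limit in the stochastic integrals, and in the identity
\[
\E\int_0^T\chi(t,X_t^n)\big(\ell^n(t,X_t^n)V_t^n-\sigma^2(t,X_t^n)\big)dt=0,
\]
for bounded continuous $\chi$. The limit solves \eqref{main}. This completes the proofs of Theorems~\ref{thm_reg} and~\ref{thm_uniq}. \qed

\section{Conclusion}

We have shown that the calibration equation regularizes its own leverage function, even when the variance is unbounded, rough and correlated with the spot. For heavy-tailed initial laws, the smile and the variance process then determine a unique model on any horizon. Uniqueness for a deterministic initial value remains open. Theorem~\ref{thm_reg} rules out singularities at positive times in that case, so the difficulty lies at $t=0$ and in the wings, where the leverage function degenerates (Remark~\ref{rem_tails}). We have not treated pathwise uniqueness, the unshifted Heston variance, or the convergence of the particle method.

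\appendix

\section{Proof of Lemma~\ref{lem_st}}\label{app_st}

Since $|v-\theta|\ge c(|v-\lambda|+\vp\lambda)$, we have
\begin{equation}\label{kernel}
\int_{I_L}\frac1{|v-\theta|}\dl\le\frac{C|\log\vp|}{v+L},\qquad\int_{I_L}\frac1{|v-\theta|^2}\dl\le\frac C{\vp(v+L)^2}.
\end{equation}

(i) We have $|\partial_\theta N|\le\av{v/|v-\theta|^2}=\Im N/\Im\theta$, which gives the first claim. The second one follows from \eqref{kernel}. For the third one, $s\mapsto N(-s)$ is a Stieltjes function, so its reciprocal is a complete Bernstein function \citep[Chapters~6 and~7]{SSV}. This means that
\[
\frac1{N(-s)}=c_0+c_1s+\int\frac s{s+v}\,\pi_0(dv)
\]
with $c_0,c_1\ge0$ and a nonnegative measure $\pi_0$. We put $s=-\theta$ and use \eqref{kernel}. The integral of $1/|N|$ is then at most $C|\log\vp|/N(-L)$, and $1/N(-L)\le1+L\av{1/v}$ by Jensen's inequality.

(ii) On the sector $\vp\le\arg\theta\le\pi$, the function $\log N$ is holomorphic, and it is real on the negative axis. Uniformly on this sector, $N\to1$ as $\theta\to0$ and $-\theta N\to m$ as $\theta\to\infty$. We apply Cauchy's theorem to $\theta^{-1}\log N$ on the part where $|\theta|\le R$, and take imaginary parts. This gives
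\[
\int_0^R\xi\,\dl+(\pi-\vp)\log(m/R)\underset{R\to\infty}\longrightarrow0,
\]
which is the identity. Next, $|\arg w|\le\pi|w-1|$. Hence $\tilde\xi\le\pi|N-1|\le\pi\av{\lambda/|v-\theta|}$ for $\lambda\le1$, and $\tilde\xi\le\pi|\theta N/m+1|\le\pi\av{v^2/|v-\theta|}/m$ for $\lambda>1$. We conclude by summing \eqref{kernel} over dyadic $L$.

(iii) Let $f(v)=v/(v-\theta)$ if $L<1$, and $f(v)=v/(\lambda-ve^{-i\vp})$ if $L>1$. Then $|\av f|=|N|$ and $|\arg\av f|=\tilde\xi$, so that $|N|\tilde\xi\le\pi\av{\dist(f,\R_+)}$. For $\hat v\le\hat L/8$, the number $f(v)$ is within $C\vp$ of its value at $\vp=0$, which is positive. For the other $v$, we use \eqref{kernel}. This proves the first bound.

For the second one, let $\eta=\int_{I_L}\tilde\xi\,d\lambda/\lambda$ and $\vp_1=(\vp+\eta)^{1/2}$. We may assume $\vp_1\le1/4$, so that $\vp_1\ge4\vp$. Let $u=\arg N$ if $L<1$, and $u=\pi-\arg\theta-\arg N$ if $L>1$. This function is harmonic with values in $[0,\pi]$, and equals $\tilde\xi$ on $e^{i\vp}I_L$. Poisson's formula in the strip $\vp<\Im\log\theta<\pi$ gives
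\[
u(\lambda e^{i\vp_1})\le C(\vp_1+\eta/\vp_1)\le C\vp_1,\qquad\lambda\in[L,2L].
\]
At these points, $\Im N\le C\vp_1|N|$. Therefore, by \eqref{kernel},
\[
c\,\mu([L,2L])\le\int_L^{2L}\Im N(\lambda e^{i\vp_1})\dl\le C\vp_1|\log\vp_1|\le C\vp_1^{2/3}.
\]

\section{Proof of Lemma~\ref{lem_pos}}\label{app_pos}

The proof follows a curve along which the solution is negative, in the spirit of Sturm's theory \citep{Angenent}. In the first two steps, $a$ is smooth with $\|a^{\pm1}\|_8\le2K$, and $Z$ is the diffusion with generator $a\partial_x^2$.

{\bf Step 1: $Z$ moves in both directions.} Start $Z$ from $(t_0,y)$ with $|y|\le1/8$, and let $t<0$ satisfy $\tau/2\le t-t_0\le2\tau$. We stop $Z$ at time $t$ or when it leaves $[y-\frac18,y+\frac18]$, and call $\Delta$ its displacement. Up to this time, we have Krylov's estimate $\E\int g(s,Z_s)ds\le C\|g/\sqrt a\|_2$. Indeed, the expectation solves $\partial_s\psi+a\psi''=-g$ with zero boundary data, and multiplying by $\psi''$ gives $\int(\psi')^2dx\le\iint g^2/a$.

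With $g=a^4$, we get $\E\Delta^8\le C\tau^3K^4$. The exit probability is thus at most $C\tau^3K^4$. With $g=1/a$, we see that with probability at least $1/2$ there is no exit and $\int a^{-1}ds\le CK^2$, provided $\tau^3K^4$ is small. On this event $\int a\,ds\ge c\tau^2K^{-2}$. Since $\E\Delta=0$ and $|\Delta|\le1/8$, we deduce $\E\Delta_\pm\ge\E\Delta^2\ge4b$, where $b=c'\tau^2K^{-2}$. Hence $\P(\pm\Delta>2b)\ge2b$. We fix $\tau=c''K^{-6}$ with $c''$ small, so that
\begin{equation}\label{both}
\P(\text{no exit},\ \pm\Delta>2b)\ge b .
\end{equation}

{\bf Step 2: exact solutions.} Let $U$ be a smooth solution of $\partial_tU=(aU)''$ in $Q_1$. We show that if $U(t,x)<0$ at some point of $Q_b$, then
\begin{equation}\label{exact}
b\int_{\Sigma_K}U_+\le C\int_{Q_1}(1+a)U_- .
\end{equation}
Fix $t_0\in(-2\tau,-\tau)$ and $R\in(1/2,3/4)$. There is a continuous curve $\Upsilon:[t_*,t]\to[-R,R]$ along which $U<0$, with $\Upsilon(t)=x$ and either $t_*=t_0$ or $|\Upsilon(t_*)|=R$. Indeed, apply the Feynman--Kac formula to $\partial_tU=aU''+2a'U'+a''U$, stopping on $\{U=0\}$ or on the parabolic boundary. Without such a curve it would give $U(t,x)=0$.

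Let $k\ge0$ be smooth, supported in $\{U<0\}\cap\{|y|<1/3\}$, and positive on the part of the curve lying in $\{|y|\le1/4\}$. Let $\psi_n$ solve $\partial_s\psi_n+a\psi_n''=-nk(1-\psi_n)$, with $\psi_n=0$ for $s=t$ and for $|y|=R$. Then $\psi_n=\E[1-\exp(-n\int k(\cdot,Z))]$. Since $Z$ is a martingale, we have $0\le\psi_n\le\min(1,6(R-|y|))$. Integrating by parts and using $kU\le0$, we get
\[
\frac d{ds}\int_{-R}^RU\psi_n=-n\int_{-R}^RkU(1-\psi_n)+\sum_\pm(aU|\psi_n'|)(s,\pm R)\ge-6\sum_\pm(aU_-)(s,\pm R).
\]
Therefore,
\[
\int_{-R}^R(U_+\psi_n)(t_0,y)\,dy\le\int_{-R}^RU_-(t_0,y)\,dy+6\sum_\pm\int_{t_0}^t(aU_-)(s,\pm R)\,ds .
\]
Now start $Z$ from $(t_0,y)$ with $|y|<b$. If there is no exit, the side of the curve on which $Z$ lies at time $t_*$ is deterministic. As $|y-x|<2b$, one of the two events in \eqref{both} forces $Z$ to meet the curve. Hence $\lim_n\psi_n(t_0,y)\ge b$. Averaging over $t_0$ and $R$ gives \eqref{exact}.

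{\bf Step 3: approximation.} Let $a_n$ be smooth with $a_n^{\pm1}\to a^{\pm1}$ in $L^8$. We have $\partial_t(U+e_1)=(a_n(U+e_1)+g_n)''$, where $g_n=(a-a_n)U+e_2-a_ne_1$ satisfies $\limsup\|g_n/\sqrt{a_n}\|_2\le e$. Let $c_n$ solve $\partial_tc_n=a_nc_n''+g_n$ in $Q_1$ with zero initial and lateral data. Multiplying by $c_n''$ gives $\|\sqrt{a_n}c_n''\|_2\le\|g_n/\sqrt{a_n}\|_2$.

The function $U_n=U+e_1-c_n''$ is an exact, hence smooth, solution for $a_n$. It satisfies $\limsup\|\sqrt{a_n}(U_n-U)\|_2\le2e$, and so $\limsup\|(1+a_n)(U_n-U)\|_1\le CKe$. Under the assumption of the lemma, $U_n$ violates \eqref{exact} for large $n$. Thus $U_n\ge0$ on $Q_b$, where consequently $U_-\le|U-U_n|$. We conclude by letting $n\to\infty$.

\section{Proof of Lemma~\ref{lem_contr}}\label{app_contr}

We may assume that $[N]_1=1$ and $S=\{0\le\arg\le\omega\}$. Let $N_0$ be the projection of $N$ on $S$, and $\eta=[N-N_0]_1\le\omega/D$. Then $U=\Re N_0\ge|N_0|/2$ is a nonnegative $(e+2\sqrt\Lambda\eta)$-solution. Below, $D_1,D_2,D_3$ and finally $D$ are constants of the form $\exp(\Lambda^C)$, chosen in this order. All the terms containing $e$ or $\eta$ are absorbed by the choice of $D$.

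{\bf Step 1: the mass comes from the past.} In this step we scale $Q_{2/A}$ to $Q_1$, so that the equation holds on $Q_{A/2}$. We extend $a$ by $1$. For $g$ of norm one in $L^2(Q_1)$, let $\psi$ solve $\partial_t\psi+a\psi''=-g$ on $(-3,0)\times\R$ with $\psi(0,\cdot)=0$. We multiply by $e^{2|x|}\psi''$ and use $|\partial_t\psi|\le\Lambda|\psi''|+|g|$. Gronwall's lemma gives
\[
\sup_t\int e^{2|x|}(|\psi|^2+|\psi'|^2)+\iint e^{2|x|}(|\psi''|^2+|\partial_t\psi|^2)\le\exp(C\Lambda^3).
\]
This estimate also yields the existence of $\psi$, by smoothing $a$, and shows that $\psi$ is bounded.

We test the equation of $N$ against $\chi_1(t)\chi_2(x)\psi$. Here $\chi_1$ increases from $0$ to $1$ on $[-3,-2]$, while $\chi_2$ equals $1$ for $|x|\le A/8$ and vanishes for $|x|\ge A/4$. In the original variables, with $\Sigma=(-12A^{-2},-8A^{-2})\times(-\frac12,\frac12)$, we get
\[
[N]_{2/A}\le\exp(C\Lambda^3)\Big(\int_\Sigma|N|+\exp(-A/8)+e\Big).
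\]
Since $[N]_{2/A}\ge\exp(-A/20)$ and $A=\Lambda^4$, it follows that $\int_\Sigma U\ge\exp(-A)$.

{\bf Step 2: the mass spreads forward.} Let $S_1,S_2\subset(-1,0)\times(-\frac34,\frac34)$ be rectangles with sides at least $\varrho$, such that $S_2$ begins at least a time $\varrho$ after $S_1$ ends. Any nonnegative $e'$-solution $U$ satisfies
\begin{equation}\label{tube}
\int_{S_1}U\le\exp(C\Lambda^3\varrho^{-2})\Big(\int_{S_2}U+e'\Big).
\end{equation}
To see this, we use a barrier of the type introduced by \citet{KS}:
\[
\psi=e^{kt}(1-y^2)_+^3,\qquad y=8(x-x(t))/\varrho,\qquad|\dot x|\le2/\varrho .
\]
A direct computation gives $\partial_t\psi+a\psi''\ge0$ for $k=C\Lambda^3\varrho^{-2}$. We let $x(t)$ stay at a given position in $S_1$ during the time span of $S_1$, and at the centre of $S_2$ during that of $S_2$. We test the equation against $\chi(t)\psi$, where $\chi$ grows linearly from $0$ to $1$ during the first span and returns to $0$ during the second. Summing over $O(1/\varrho)$ starting positions gives \eqref{tube}.

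Let $\Sigma^*$ be the rectangle $\Sigma_\Lambda$ of Lemma~\ref{lem_pos}, scaled to $Q_{1/A}$. Let $P_s=(-s^2,-s^2/2)\times(-s,s)$. By \eqref{tube} and Step~1, the integrals of $U$ over $\Sigma^*$ and $P_{1/A}$ are at least $1/D_1$. We then apply \eqref{tube} to the pairs $(P_s,P_{s/2})$ in $Q_{2s}$. Each application costs a factor $\exp(C\Lambda^3)$. For any $n_0\le\Lambda^C$ fixed before $D$, this gives
\begin{equation}\label{lower}
[N]_{A^{-n}}\ge D_1^{-1}A^{-C\Lambda^3n},\qquad1\le n\le n_0 .
\end{equation}

We now select a doubling scale, as in \citet{FS}. Let $n_1$ be an absolute constant with $A^{-n_1}\le b/A$, where $b$ is given by Lemma~\ref{lem_pos} for $K=\Lambda$. Suppose that $[N]_{A^{-n}}>\exp(A/40)[N]_{A^{-n-1}}$ for all $n_1\le n<n_0$. Then
\[
[N]_{A^{-n_0}}\le A^{2n_1}\exp(-(n_0-n_1)A/40).
\]
Since $A/40\ge2C\Lambda^3\log A$, this contradicts \eqref{lower} when $n_0$ is a large power of $\Lambda$. Hence there is $r\in[1/D_2,b/A]$ with $1/D_2\le[N]_r\le\exp(A/40)[N]_{r/A}$.

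{\bf Step 3: the sector shrinks.} We have $\sin\xi+\sin(\omega-\xi)\ge\omega/2$ for $\xi\in[0,\omega]$. Up to a reflection of $\mathbb C$ preserving $S$, we may thus assume that $\int_{\Sigma^*}\Im N_0\ge\omega/(4D_1)$. Let $\delta=1/D_3$ and
\[
S'=\{\delta\omega\le\arg\le(1+\delta/2)\omega\}.
\]
Let $\omega'$ be the angle of the bisector of $S'$, and consider the real $e$-solutions
\[
Y_1=\Im(e^{-i\delta\omega}N),\qquad Y_2=-\Im(e^{-i(1+\delta/2)\omega}N),\qquad Y_3=\Re(e^{-i\omega'}N).
\]
Up to errors bounded by $|N-N_0|$, we have
\[
Y_1\ge\Im N_0-\delta\omega|N_0|,\qquad Y_2\ge\delta\omega|N_0|/4,\qquad Y_3\ge|N_0|/2 .
\]
If $D_3$ and then $D$ are large enough, each $Y_i$ satisfies the assumption of Lemma~\ref{lem_pos} on $Q_{1/A}$. Hence $[(Y_i)_-]_{b/A}\le\Lambda^Ce$. Finally, $\dist(N,S')\le C\sum_i(Y_i)_-$, so that $[\dist(N,S')]_r\le De[N]_r$. The aperture of $S'$ is $(1-\delta/2)\omega\le(1-1/D)\omega$, which concludes the proof.

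\begin{thebibliography}{99}\small

\bibitem[Abergel and Tachet(2010)]{AT} F.~Abergel and R.~Tachet. A nonlinear partial integro-differential equation from mathematical finance. \emph{Discrete Contin. Dyn. Syst.}, 27:907--917, 2010.

\bibitem[Alfonsi et~al.(2016)]{ALL} A.~Alfonsi, C.~Labart and J.~Lelong. Stochastic local intensity loss models with interacting particle systems. \emph{Math. Finance}, 26:366--394, 2016. arXiv:1302.2009.

\bibitem[Angenent(1988)]{Angenent} S.~Angenent. The zero set of a solution of a parabolic equation. \emph{J. Reine Angew. Math.}, 390:79--96, 1988.

\bibitem[Aronszajn and Donoghue(1957)]{AD} N.~Aronszajn and W.~F. Donoghue. On exponential representations of analytic functions in the upper half-plane with positive imaginary part. \emph{J. Analyse Math.}, 5:321--388, 1957.

\bibitem[Bayer et~al.(2016)]{BFG} C.~Bayer, P.~Friz and J.~Gatheral. Pricing under rough volatility. \emph{Quant. Finance}, 16:887--904, 2016.

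\bibitem[Bayer et~al.(2024)]{BBBS} C.~Bayer, D.~Belomestny, O.~Butkovsky and J.~Schoenmakers. A reproducing kernel Hilbert space approach to singular local stochastic volatility McKean--Vlasov models. \emph{Finance Stoch.}, 28:1147--1178, 2024.

\bibitem[Bayer et~al.(2026)]{BBHS} C.~Bayer, D.~Belomestny, P.~P. Hager and J.~Schoenmakers. Local stochastic volatility iterations. arXiv:2611.18214, 2026.

\bibitem[Bothe(2026)]{Bothe} D.~Bothe. Global strong solutions for the ternary Maxwell--Stefan diffusion system. arXiv:2610.00162, 2026.

\bibitem[Djete(2022)]{Djete} M.~F. Djete. Non-regular McKean--Vlasov equations and calibration problem in local stochastic volatility models. arXiv:2208.09986, 2022.

\bibitem[Dupire(1994)]{Dupire} B.~Dupire. Pricing with a smile. \emph{Risk}, 7:18--20, 1994.

\bibitem[Escauriaza(2000)]{Esc} L.~Escauriaza. Bounds for the fundamental solution of elliptic and parabolic equations in nondivergence form. \emph{Comm. Partial Differential Equations}, 25:821--845, 2000.

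\bibitem[Fabes and Safonov(1997)]{FS} E.~B. Fabes and M.~V. Safonov. Behavior near the boundary of positive solutions of second order parabolic equations. \emph{J. Fourier Anal. Appl.}, 3:871--882, 1997.

\bibitem[Figalli(2008)]{Figalli} A.~Figalli. Existence and uniqueness of martingale solutions for SDEs with rough or degenerate coefficients. \emph{J. Funct. Anal.}, 254:109--153, 2008.

\bibitem[Fournier and Printems(2010)]{FP} N.~Fournier and J.~Printems. Absolute continuity for some one-dimensional processes. \emph{Bernoulli}, 16:343--360, 2010.

\bibitem[Friedman(1964)]{Friedman} A.~Friedman. \emph{Partial Differential Equations of Parabolic Type}. Prentice-Hall, 1964.

\bibitem[Friz et~al.(2026)]{FJWZ} P.~K. Friz, B.~Jourdain, T.~Wagenhofer and A.~Zhou. On the weak error for local stochastic volatility models. \emph{SIAM J. Financial Math.}, 17:1140--1174, 2026.

\bibitem[Guyon and Henry-Labord\`ere(2012)]{GHL} J.~Guyon and P.~Henry-Labord\`ere. Being particular about calibration. \emph{Risk}, 25:88--93, 2012.

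\bibitem[Gy\"ongy(1986)]{Gyongy} I.~Gy\"ongy. Mimicking the one-dimensional marginal distributions of processes having an It\^o differential. \emph{Probab. Theory Related Fields}, 71:501--516, 1986.

\bibitem[Jourdain and Zhou(2020)]{JZ} B.~Jourdain and A.~Zhou. Existence of a calibrated regime switching local volatility model. \emph{Math. Finance}, 30:501--546, 2020.

\bibitem[Krylov and Rozovskii(1981)]{KR} N.~V. Krylov and B.~L. Rozovskii. Stochastic evolution equations. \emph{J. Soviet Math.}, 16:1233--1277, 1981.

\bibitem[Krylov and Safonov(1981)]{KS} N.~V. Krylov and M.~V. Safonov. A certain property of solutions of parabolic equations with measurable coefficients. \emph{Math. USSR Izv.}, 16:151--164, 1981.

\bibitem[Lacker et~al.(2020)]{LSZ} D.~Lacker, M.~Shkolnikov and J.~Zhang. Inverting the Markovian projection, with an application to local stochastic volatility models. \emph{Ann. Probab.}, 48:2189--2211, 2020.

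\bibitem[Mustapha(2024)]{Mus24} S.~Mustapha. Strong existence and uniqueness of a calibrated local stochastic volatility model. arXiv:2406.14074, 2024.

\bibitem[Mustapha(2026)]{Mus26} S.~Mustapha. Well-posedness of calibrated stochastic volatility models via mutual information. arXiv:2612.49511, 2026.

\bibitem[Rhee et~al.(1970)]{RAA} H.-K. Rhee, R.~Aris and N.~R. Amundson. On the theory of multicomponent chromatography. \emph{Philos. Trans. Roy. Soc. London A}, 267:419--455, 1970.

\bibitem[Schilling et~al.(2012)]{SSV} R.~L. Schilling, R.~Song and Z.~Vondra\v{c}ek. \emph{Bernstein Functions}. De Gruyter, second edition, 2012.

\bibitem[Tartar(1979)]{Tartar} L.~Tartar. Compensated compactness and applications to partial differential equations. In \emph{Nonlinear Analysis and Mechanics: Heriot--Watt Symposium IV}, pages 136--212. Pitman, 1979.

\end{thebibliography}

\end{document}
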